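\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\W}{{\rm W}}
\newcommand{\GW}{{\rm GW}}
\newcommand{\KU}{{\rm KU}}
\newcommand{\KO}{{\rm KO}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\End}{{\rm End}}
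\newcommand{\Vect}{{\rm Vect}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\sig}{{\rm sig}}
\newcommand{\res}{{\rm res}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\fin}{{\rm fin}}
\newcommand{\tp}{{\rm top}}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[defi]{Example}

\newcommand{\mypar}[1]{{\smallskip \noindent \bf #1.}}

\title{{\bf Witt groups of twisted flag varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panin expressed the K-theory of a twisted flag variety in terms of Tits
algebras. We prove the corresponding theorem for Witt groups and hermitian
K-theory. It applies to all twisted flag varieties, inner or outer, over any
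field of characteristic different from $2$, and to dualities with values in
any line bundle. The direct sum of K-theory is replaced by an explicit finite
resolution by Tits algebras with involution, whose maps come from the
fundamental representations. For inner forms, it is a Koszul complex.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A twisted flag variety over a field $k$ is the variety of parabolic subgroups
of a given type in a semisimple group. Severi--Brauer varieties and quadrics
are the first examples. Their K-theory is known: generalizing theorems of
Quillen and Swan, Panin \cite{Pa} showed that it is a finite direct sum of
K-theories of Tits algebras. Witt groups are defined from the same derived
category as K-groups, together with a duality, and it is natural to ask for a
similar description of them. The question goes back at least to Calm\`es and
Hornbostel \cite{CH04}, who went on to construct push-forwards for Witt
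groups in \cite{CH,CH11}. The purpose of this article is to answer it.

The vector bundles used by Panin are not permuted by the duality, and no
better choice can repair this. Indeed, the Witt group of the real conic
without real points is $\bbZ/4$, whereas the Witt groups of real separable
algebras with involution are sums of copies of $\bbZ$ and $\bbZ/2$. We
therefore proceed as follows.
\begin{itemize}
\item We use all homogeneous bundles as generators, since the duality permutes
them.
\item We impose one relation for each fundamental representation. It says that
the associated homogeneous bundle comes from the base field.
\end{itemize}
We prove that this presentation, taken in the derived sense, computes Witt
groups. Here are the results in more detail. The characteristic of $k$ is not
$2$, and $\bbL$ denotes the spectrum whose homotopy groups are Balmer's Witt
groups.

\mypar{The resolution}
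Let $X$ be a twisted flag variety under a group of rank $r$, and let $\cL$ be
a line bundle on $X$. The generators and relations above form a simplicial
abelian category with duality $\cC_\bullet$, augmented to the vector bundles
on $X$ (Definition \ref{res_defi}). Theorem \ref{main_theo} states that
$$|\bbL(\cC_\bullet)| \simeq \bbL(X,\cL) \qquad\text{and}\qquad
|\GW^{[m]}(\cC_\bullet)| \simeq \GW^{[m]}(X,\cL).$$
Only finitely many simple objects contribute. We thus obtain explicit
finite-dimensional separable algebras with involution $B_0,\dots,B_r$, made of
Tits algebras, and a filtration of $\bbL(X,\cL)$ with quotients
$\Sigma^n\bbL(B_n)$. The same holds for hermitian K-theory (Corollary
\ref{main_coro}).

\mypar{Inner forms}
When the group is of inner type, $\bbL(X,\cL)$ is an iterated cone, with one
cone for each orbit of the opposition involution on the Dynkin diagram. This
gives a spectral sequence starting from a Koszul complex of Witt groups of Tits
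algebras (Theorem \ref{koszul_theo}). For the variety of Borel subgroups
twisted by a torsor under a split simply connected group, it is the ordinary
Koszul complex of a list of quadratic forms in the ring $\W(k)$. In this case
the spectral sequence degenerates for the types $G_2$, $F_4$, $E_6$ and $E_7$
(Corollary \ref{borel_coro}).

\mypar{Earlier work}
For varieties which are not split, the closest result is Xie's computation for
quadrics \cite{Xi}, a long exact sequence involving the Clifford algebra. In
the split case, Grassmannians were treated by Balmer and Calm\`es \cite{BC} and
spinor varieties by Hudson, Martirosian and Xie \cite{HMX}. Calm\`es and Fasel
gave a vanishing criterion \cite{CF}. Over algebraically closed fields,
Zibrowius \cite{Zi} and Hemmert and Zibrowius \cite{HZ} computed many Witt
rings from the Tate cohomology of representation rings. The role played by the
self-dual fundamental representations and by pairs of dual ones is already
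visible in their work. Panin's decomposition has recently been lifted to
derived categories, without duality, by Ananyevskiy and Samokhin \cite{AS}.
Our resolution is modelled on the K\"unneth spectral sequences of Hodgkin
\cite{Ho} and Merkurjev \cite{Me} in equivariant K-theory.

\mypar{Remarks on the proofs}
We show that the cone of the augmentation vanishes modulo $2$ and after
inverting $2$. Modulo $2$, the homotopy fixed point theorem of Berrick,
Karoubi, Schlichting and {\O}stv{\ae}r \cite{BKSO} recovers the Witt theory of
a variety from its K-theory, and Panin's theorem applies. For this we need the
fixed point theorem for algebras with involution as well. We obtain it in
Section \ref{retract_sec} by using push-forwards to exhibit any such algebra as
a retract of a variety. After inverting $2$, the question reduces to the field
of real numbers. There it follows from a K\"unneth theorem in equivariant
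topological K-theory for compact groups with two components, which we prove in
Section \ref{kunneth_sec}.

The description of the spectra is unconditional. We do not know whether the
Koszul spectral sequence always degenerates, and we claim this only in the
cases listed in Section \ref{reform_sec}.

\section{Witt spectra of algebras with involution}

\subsection{Conventions}

Throughout, $k$ is a field of characteristic different from $2$, with separable
closure $k_s$ and Galois group $\Gal$. Categories with duality and duality
preserving functors are as in \cite[Section 2]{CH}, and are always strong.
Derived categories carry their natural enhancements, and diagrams of categories
commute up to coherent isomorphisms.

We use the spectra $K$, $\GW^{[m]}$ and $\bbL$ of \cite{Sch,CDH}, evaluated on
an exact category through its bounded derived category. One has
$\pi_n\bbL=\W^{-n}$, and there is a natural map of fibre sequences
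\begin{equation} \label{fund_eq}
\begin{gathered}
\xymatrix@R=3ex{
K_{hC_2} \ar[r] \ar@{=}[d] & \GW \ar[r] \ar[d] & \bbL \ar[d] \\
K_{hC_2} \ar[r] & K^{hC_2} \ar[r] & K^{tC_2}.}
\end{gathered}
\end{equation}
In particular, $\bbL[1/2]$ is a natural summand of $\GW[1/2]$. Shifting the
duality shifts $\bbL$, and changing the sign of the bidual isomorphism amounts
to a double shift. The spectrum $\bbL$ is $4$-periodic. It vanishes on a
hyperbolic category, that is, a product of two categories exchanged by the
duality.

\begin{lemm} (d\'evissage) \label{dev_lemm}
Let $\cA$ be a $k$-linear abelian category with duality whose objects have
finite length. The inclusion of the semisimple objects induces equivalences on
$K$, $\bbL$ and $\GW^{[m]}$. The odd Witt groups of $\cA$ vanish.
\end{lemm}
\begin{proof}
For $K$ this is Quillen's theorem. The odd Witt groups of both categories
vanish by \cite[Proposition 5.2]{BW}. The even ones are classical Witt groups
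\cite{Ba}, for which d\'evissage is proved in \cite[\S 6]{QSS}. The case of
$\GW^{[m]}$ follows from \eqref{fund_eq}.
\end{proof}

Consider a semisimple category with duality which has finite-dimensional
$\rm Hom$ spaces and finitely many simple objects. It is equivalent to the
category of modules over an algebra with involution: take the endomorphisms of
the hyperbolic space on a generator.

\subsection{Algebras as retracts of varieties} \label{retract_sec}

\begin{prop} \label{retract_prop}
Let $A$ be a finite-dimensional simple $k$-algebra with involution, and let $F$
be the field of symmetric elements of its centre. There are a smooth projective
$F$-variety $Y$, a line bundle $\cN$ on $Y$, an algebra with involution $A'$
and duality preserving functors
$$D^b(A) \longrightarrow D^b(Y) \longrightarrow D^b(A')$$
whose composition is an equivalence. The dualities on the last two categories
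are shifts of those defined by $\cN$ and by the involution.
\end{prop}

\begin{coro} (fixed point theorem for algebras) \label{hlt_coro}
Assume that $k$ has finite virtual $2$-cohomological dimension. For every
separable $k$-algebra with involution $A$, the map $\bbL(A)\to K(A)^{tC_2}$ is
an equivalence modulo $2$.
\end{coro}
\begin{proof}
By \cite{BKSO}, the map $\GW^{[m]}(Y,\cN)\to K(Y)^{hC_2}$ is an equivalence
modulo $2$ for every smooth projective variety $Y$ over a finite extension of
$k$. By \eqref{fund_eq}, so is
\begin{equation} \label{hlt_eq}
\bbL(Y,\cN)\longrightarrow K(Y)^{tC_2},
\end{equation}
for every shift of the duality. If $A$ is simple, our map is a retract of this
one. Two simple factors exchanged by the involution contribute to neither side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{retract_prop}]
By Morita equivalence we may assume that the degree $n$ of $A$ is even and at
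least $4$. We construct vector bundles $\cF$ and $\cE$ on $Y$ with actions of
$A$ and $A'$. They will carry nondegenerate symmetric or skew forms, compatible
with the involutions, with values in $\cN$ and $\omega_Y\otimes\cN^{-1}$. The
two functors are then
$$M\mapsto M\otimes_A\cF \qquad\text{and}\qquad
\mathcal G\mapsto R\Gamma(Y,\mathcal G\otimes\cE).$$
They preserve the dualities, being composed of products and a push-forward. See
\cite[Section 4]{CH}, and \cite{CHN} for the enhanced push-forward. Their
composition is an equivalence if the bimodule $R\Gamma(Y,\cF\otimes\cE)$ is
invertible, and this can be checked over a separable closure. It is therefore
enough to make the construction for split $A$, equivariantly under the
automorphisms of $A$ and its involution.

Suppose that the involution is of the first kind, so that $A=\End(V^\vee)$ and
$V^\vee$ has a form defined up to a scalar. Let $Y$ be the Grassmannian of
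planes in $V$, with tautological bundle $\cS$. The bundle
$\cF=\cS\otimes V^\vee$ has a form with values in a line bundle
$\cN\cong\det\cS$, and $\omega_Y\cong\cN^n$. This last isomorphism also holds
after twisting, since the Picard group injects into the geometric one. Put
$$\cE=\cF^{\otimes(n-3)}\otimes\cN, \qquad A'=A^{\otimes(n-3)}.$$
We must show that the cohomology of $\cS^{\otimes(n-2)}\otimes\det\cS$ has
total dimension one. Pull back to the variety of flags
$\ell_1\subset\cS\subset V$, and put $\ell_2=\cS/\ell_1$. The bundle is
filtered by line bundles $\ell_1^{n-p}\ell_2^{p}$ with $1\le p\le n-1$, and
$p=n-1$ occurs once. Now project to $\bbP(V)$. On the fibres $\bbP^{n-2}$ we
have $\ell_2=\cO(-1)$, so the terms with $p\le n-2$ have zero direct image. The
last term has direct image $\ell_1\otimes\det(V/\ell_1)[2-n]\cong\cO[2-n]$, as
required.

For an involution of the second kind, the split form is
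$\End(V)\times\End(V^\vee)$ with the exchange involution. Take
$Y=\bbP(V)\times\bbP(V^\vee)$, and let $\omega_1,\omega_2$ be the canonical
bundles of the factors. Put
\begin{gather*}
\cF_1=\cO(1,0)\otimes V, \qquad \cF_2=\cO(0,1)\otimes V^\vee, \qquad
\cN=\cO(1,1),\\
\cF=\cF_1\oplus\cF_2, \qquad
\cE=(\cF_1^\vee\otimes\omega_2)\oplus(\cF_2^\vee\otimes\omega_1), \qquad
A'=A^{\rm op}.
\end{gather*}
On $\cF$ and on $\cE$, the form pairs the two summands. The bundle $\cO(0,-n)$
has one-dimensional cohomology and $\cO(-1,1-n)$ has none. Hence
$R\Gamma(Y,\cF\otimes\cE)\cong A[1-n]$.
\end{proof}

\section{The resolution}

\subsection{Twisted flag varieties} \label{setting_sec}

Let $G$ be a quasi-split simply connected semisimple group over $k$, with
centre $Z$. Fix a maximal torus, a Borel subgroup and a parabolic subgroup
$T\subset B\subset P$. Let $E$ be a torsor under $G/Z$, and put $X=E/P$. Every
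twisted flag variety is of this form, because every semisimple group is an
inner form of a quasi-split one. The variety is of inner type if $G$ is split.

Let $\Lambda$ be the weight lattice of $G_{k_s}$ and $\cW$ its Weyl group. Let
$\Delta$ be the set of vertices of the Dynkin diagram, $r=|\Delta|$, and let
$\iota=-w_0$ be the opposition involution. The fundamental weights are denoted
by $\omega_i$. For $J\subset\Delta$ put $\omega_J=\sum_{i\in J}\omega_i$, and
put $\rho=\omega_\Delta$. The Levi subgroup of $P$ has Weyl group $\cW_P$, with
longest element $w_P$. Its set $\Lambda_P^+$ of dominant weights parametrizes
the simple $P_{k_s}$-modules $S(\mu)$. We identify finite $\Gal$-sets with
finite \'etale $k$-schemes.

Let $\chi$ be a character of $Z$ defined over an extension $k'$ of $k$. The
$G$-equivariant vector bundles on $E_{k'}$ on which $Z$ acts by $-\chi$ are the
modules over a central simple $k'$-algebra $A_\chi$. This is the \emph{Tits
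algebra} of $\chi$, well defined up to Brauer equivalence \cite{Ti,Pa}. We use
the same notation for a weight and for its restriction to $Z$.

Let $V_i$ be the simple $G_{k_s}$-module of highest weight $\omega_i$. As $G$
is quasi-split, the family $(V_i)$ descends to an equivariant vector bundle $V$
on $\Delta$. Choose an invariant perfect pairing
$V\otimes\iota^*V\to\cO_\Delta$. It differs from its transpose by a unit
$\epsilon=(\epsilon_i)$ such that $\epsilon\cdot\iota^*\epsilon=1$. By Hilbert's
Theorem 90 we may arrange that $\epsilon_i=1$ when $\iota i\ne i$. Otherwise
$\epsilon_i=\pm1$. Put $V_J=\bigotimes_{i\in J}V_i$ and
$\epsilon_J=\prod_{i\in J}\epsilon_i$.

Let $P\times G$ act on $E$ through the second factor, and consider the stacks
$$\cY=[E/(P\times G)]=BP\times[E/G], \qquad
\cX=[E/P]=\cY\times_{BG\times BG}BG.$$
Pull-back from $\cY$ to $\cX$ is the restriction $\res$ to the diagonal
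subgroup $P$. The vector bundles on $X$ are those on $\cX$ on which $Z$ acts
trivially. A representation $U$ of $G$ defines two bundles $U'$ and $U''$ on
$\cY$, through the first and the second factor, and
\begin{equation} \label{relation_eq}
\res\,U'=\res\,U''.
\end{equation}
These are the relations mentioned in the introduction.

Fix a line bundle $\cL$ on $X$. Over $k_s$ it corresponds to a Galois invariant
character $\lambda$ of $P$. On $\cX$, the bundle $\cL\otimes\lambda^{-1}$ is
trivial along the geometric fibres of $\cX\to[E/G]$, so it comes from $[E/G]$.
Thus $\cL$ is the restriction of a line bundle on $\cY$, again denoted by
$\cL$, on which the diagonal copy of $Z$ acts trivially.

\subsection{A simplicial category with duality}

Let $\bbI$ be the category $1\rightrightarrows0$ with two parallel arrows. An
object of $\bbI^\Delta$ is a subset $J\subset\Delta$, and a morphism $J\to J_1$
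is a decomposition $J=J_1\sqcup D'\sqcup D''$.

Work first over $k_s$. Let $\cC(J)$ be the category of vector bundles on $\cY$
on which the diagonal $Z$ acts by $-\omega_J$. To a morphism as above, attach
the exact functor
$$\cC(J)\longrightarrow\cC(J_1), \qquad
F\mapsto F\otimes V'_{D'}\otimes V''_{D''}.$$
This defines a diagram of shape $\bbI^\Delta$. By \eqref{relation_eq}, the
functors $F\mapsto\res(F\otimes V'_J)$ form a cocone from it to $\Vect(X)$. The
functor $F\mapsto F^\vee\otimes\cL$ exchanges $\cC(J)$ and $\cC(\iota J)$. We
equip it with $\epsilon_J$ times the usual bidual isomorphism. The pairings
$V_D\otimes V_{\iota D}\to k_s$ then make the diagram and the cocone compatible
with duality, because $\epsilon_J=\epsilon_{J_1}\epsilon_{D'}\epsilon_{D''}$.

\begin{defi} \label{res_defi}
Let $N_\bullet$ be the nerve of $\bbI^\Delta$, and let $J_\sigma$ be the first
vertex of a simplex $\sigma$. The simplicial replacement of our diagram is
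$$n\longmapsto\bigoplus_{\sigma\in N_n}\cC(J_\sigma).$$
A simplicial operator $\varphi$ maps the summand of $\sigma$ to that of
$\varphi^*\sigma$, by the functor attached to
$J_\sigma\to J_{\varphi^*\sigma}$. The duality maps the summand of $\sigma$ to
that of $\iota\sigma$. All these data are Galois equivariant. By descent we
obtain a simplicial $k$-linear abelian category with duality $\cC_\bullet$, and
a duality preserving augmentation
$$\alpha:\cC_\bullet\longrightarrow(\Vect(X),\cL).$$
\end{defi}

Concretely, $\cC_n$ is a category of vector bundles on $\cY\times N_n$. A
simplicial operator is a tensor product followed by a push-forward along a
finite \'etale map. The construction commutes with extension of the base field.

Over $k_s$, a point of $E$ identifies each $\cC(J)$ with the category of
representations of $P$. Tensoring with $V_i'$ becomes tensoring with $V_i|_P$,
and tensoring with $V''_i$ becomes tensoring with a vector space. Hence the
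objects of $\cC_n$ have finite length, and its simple objects correspond to the
Galois orbits of pairs $(\mu,\sigma)\in\Lambda_P^+\times N_n$. The module
$S(\mu)$ descends to the field of definition of $\mu$. So the endomorphism
algebra of such a simple object is Brauer equivalent to
$A_{\mu+\omega_{J_\sigma}}$, taken over the field of definition of the pair.
The duality acts by
\begin{equation} \label{dual_eq}
(\mu,\sigma)\longmapsto(\lambda-w_P\mu,\iota\sigma).
\end{equation}

\subsection{Reduction to finitely many weights}

For $x\in\Lambda\otimes\bbR$, let $x^+$ be the dominant element of $\cW x$. Let
$h$ be the sum of the positive coroots, seen as a linear form on weights.

\begin{defi} \label{fin_defi}
The \emph{level} of the simple object $S(\mu)$ of $\cC(J)$ is
$$\nu=(\mu-\lambda/2)^++\omega_J.$$
Let $\cC_n^\fin\subset\cC_n$ consist of the objects whose composition factors
over $k_s$ all satisfy $h(\nu)\le h(\rho)$.
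\end{defi}

The category $\cC_n^\fin$ has finitely many simple objects. It is stable under
the duality, which changes $\nu$ into $\iota\nu$ by \eqref{dual_eq}. The
filtration used in the next proof is a version of the degeneration of
$\bbZ[\Lambda]$ to the face ring of the Coxeter complex \cite{GS}.

\begin{prop} \label{fin_prop}
The categories $\cC_n^\fin$ form a simplicial subcategory of $\cC_\bullet$. For
$\Phi=K$ and $\Phi=\bbL$, the map
$|\Phi(\cC_\bullet^\fin)|\to|\Phi(\cC_\bullet)|$ is an equivalence.
\end{prop}
\begin{proof}
We first follow the levels, over $k_s$. Let $S(\mu)\in\cC(J)$ have level
$\nu=\sum n_i\omega_i$, and put
$$x=\mu-\lambda/2, \qquad I=I(\nu)=\{i\in\Delta \mid n_i>1\}.$$
Tensoring with $V''_D$ lowers the level by $\omega_D$. Consider next
$S(\mu)\otimes V'_D$. Since $\lambda$ is fixed by $\cW_P$, the weights of this
module, translated by $-\lambda/2$, lie in
$${\rm conv}(\cW_Px)+{\rm conv}(\cW\omega_D)\ \subset\
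{\rm conv}\big(\cW(x^++\omega_D)\big).$$
Among them, the vertices of the last polytope are the sums $wx^++w\omega_D$
with $w\in\cW$ and $wx^+\in\cW_Px$. Every composition factor therefore has
either level $\nu$, or a level on which $h$ is strictly smaller. This proves
the first assertion.

Suppose in addition that $D\subset I\cap J$. Then $x^+=\nu-\omega_J$ has
positive coordinates at $D$, so that $x^+$ and $x^++\omega_D$ have the same
stabilizer in $\cW$. The vertices above form a single $\cW_P$-orbit and have
multiplicity one. There is thus exactly one composition factor of level $\nu$.
Moreover, $wx^+\mapsto w(x^++\omega_D)$ is a bijection between the two
$\cW$-orbits which commutes with $\cW_P$ and preserves classes modulo
$\Lambda$. We obtain in this way a bijection between the simple objects of
level $\nu$ in $\cC(J)$ and those in $\cC(J\setminus D)$.

Now filter the diagram by Serre subcategories, according to the lexicographic
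order on the pairs $(h(\nu),|J\setminus I(\nu)|)$. This filtration is
exhaustive, can be indexed by the natural numbers, and is stable under $\Gal$
and the duality. By Lemma \ref{dev_lemm}, the graded pieces of the induced
filtration on $\Phi(\cC_n)$ are obtained by applying $\Phi$ to the semisimple
parts of the successive quotient categories. We must show that their
realizations vanish when $h(\nu)>h(\rho)$. In that case $I(\nu)$ is not empty.

Such a semisimple diagram is a direct sum indexed by the pairs $(\nu,J_0)$,
where $J_0=J\setminus I$. On each summand, the functor attached to $(D',D'')$
is an equivalence if $D'\subset I$ and $D''=\emptyset$, and is zero otherwise.
Use these equivalences to identify the category at $J$ with the category $\cD$
at $J_0$. The simplicial replacement of the summand becomes
$$\cD\otimes\Big(\bigwedge_{i\in I}Q_\bullet\ \wedge\ Q'_\bullet\Big).$$
Here $\cD\otimes Q$, for a finite pointed set $Q$, is a sum of copies of $\cD$
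indexed by the points of $Q$ other than the base point. The pointed simplicial
set $Q'_\bullet$ accounts for the coordinates outside $I$. Finally, $Q_\bullet$
is the pointed simplicial replacement of the diagram $S^0\rightrightarrows S^0$
formed by the identity and the constant map. It is the nerve of the ordered set
$0\leftarrow1\to*$, pointed at $*$.

The endomorphism of this ordered set which sends $0$ to $1$ and fixes $1$ and
$*$ has natural transformations to the identity and to the constant map. Apply
the two resulting pointed homotopies simultaneously in all the factors indexed
by $I$. They commute with the permutations of $I$. Hence, on the sum over all
$(\nu,J_0)$, they commute with $\Gal$ and with the duality. They descend to
simplicial homotopies, made of duality preserving functors over $k$, which
connect the identity to zero. This gives the required vanishing.
\end{proof}

\subsection{The main theorem}

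The simplices of $N_\bullet$ of dimension greater than $r$ are degenerate. Each
simplex is uniquely a degeneracy of a nondegenerate one, compatibly with $\Gal$
and $\iota$. Let $B_n$ be a separable algebra with involution whose modules are
the semisimple objects of $\cC_n^\fin$ supported on nondegenerate simplices. Up
to Brauer equivalence, its simple factors are the Tits algebras
$A_{\mu+\omega_{J_\sigma}}$. They are indexed by the Galois orbits of the pairs
$(\mu,\sigma)$ such that $\sigma\in N_n$ is nondegenerate and
$$h\big((\mu-\lambda/2)^++\omega_{J_\sigma}\big)\le h(\rho).$$
By Lemma \ref{dev_lemm}, the skeletal filtration of
$|\Phi(\cC_\bullet^\fin)|$ has quotients
\begin{equation} \label{skel_eq}
\Sigma^n\Phi(B_n), \qquad 0\le n\le r,
\end{equation}
for each of $\Phi=K$, $K^{tC_2}$, $\bbL$ and $\GW^{[m]}$.

\begin{theo} (resolution of a twisted flag variety) \label{main_theo}
Let $X$ be a twisted flag variety over a field of characteristic different from
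$2$, and let $\cL$ be a line bundle on $X$. For $\Phi=\bbL$ and for
$\Phi=\GW^{[m]}$, $m\in\bbZ$, the maps
$$|\Phi(\cC_\bullet^\fin)|\longrightarrow|\Phi(\cC_\bullet)|
\stackrel{\alpha}{\longrightarrow}\Phi(X,\cL)$$
are equivalences.
\end{theo}

\begin{coro} (Witt groups of a twisted flag variety) \label{main_coro}
The spectra $\bbL(X,\cL)$ and $\GW^{[m]}(X,\cL)$ have finite filtrations,
compatible with field extensions, with quotients $\Sigma^n\bbL(B_n)$ and
$\Sigma^n\GW^{[m]}(B_n)$. In particular, there is a spectral sequence
$$E^1_{p,q}=\W^{-q}(B_p)\ \Longrightarrow\ \W^{-p-q}(X,\cL),
\qquad 0\le p\le r.$$
If $k$ is finite, local or real closed, the groups $\W^i(X,\cL)$ are finitely
generated.
\end{coro}

The last assertion holds because separable algebras with involution over these
fields have finitely generated Witt groups \cite[Chapter 10]{Sc}. For an
extension $k'$ of $k$, let $C(k')$ be the cone of
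$|\bbL(\cC_\bullet)|\to\bbL(X,\cL)$, formed over $k'$. Like Witt groups, the
functor $C$ commutes with filtered colimits of fields.

\begin{proof}[Proof of Theorem \ref{main_theo}]
Propositions \ref{two_prop} and \ref{odd_prop} below show that $C(k)/2$ and
$C(k)[1/2]$ vanish. Hence $C(k)=0$. Together with Proposition \ref{fin_prop},
this settles the case of $\bbL$. Propositions \ref{fin_prop} and \ref{K_prop}
give the same statement for $K$, and the case of $\GW^{[m]}$ follows from
\eqref{fund_eq}.
\end{proof}

\section{K-theory and the prime two}

\subsection{The resolution in K-theory}

\begin{prop} \label{K_prop}
The map $|K(\cC_\bullet)|\to K(X)$ is an equivalence.
\end{prop}
\begin{proof}
Let $R(G)$ and $R(P)$ be the representation rings over $k_s$. They are graded
by the characters of $Z$. The first is the polynomial ring on the classes
$[V_i]$, which are permuted by $\Gal$.

We recall Panin's construction. Let $\cP$ be the following additive category.
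An object is a $\Gal$-set $S$ with open stabilizers, together with an
equivariant degree map to the characters of $Z$. A morphism $S\to S_1$ is a
Galois equivariant homomorphism of graded $R(G)$-modules
$R(G)[S]\to R(G)[S_1]$. Let $\cA_S$ be the semisimple category of
$G$-equivariant bundles on $E\times S$, supported on a finite subset of $S$, on
which $Z$ acts over $s$ by $-\deg s$.

A morphism of $\cP$ is a locally finite integral combination of Galois orbits
of triples $(s,U,s_1)$, where $U$ is a monomial in the $V_i$. Such an orbit
defines a functor $\cA_S\to\cA_{S_1}$: pull back to the orbit, tensor with $U$
and push forward. By the Noether--Deuring theorem, a $k$-linear functor
$\cA_S\to\cA_{S_1}$ is determined up to isomorphism by its effect on $K_0$ over
$k_s$. This construction is therefore compatible with composition. For each
$m$, we get an additive functor $\Psi(S)=K_m(\cA_S)$ on $\cP$.

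Put $S_n=\Lambda_P^+\times N_n$, with $\deg(\mu,\sigma)=\mu+\omega_{J_\sigma}$.
The semisimple part of $\cC_n$ is $\cA_{S_n}$, so that $K_m(\cC_n)=\Psi(S_n)$.
We have
$$R(G)[S_n]=R(P)\otimes R(G)\otimes\bbZ[N_n].$$
These modules form a simplicial object $S_\bullet$ of $\cP$, the simplicial
replacement of the diagram in which the two arrows indexed by $i$ act by
$$x_i=[V_i]\otimes1 \qquad\text{and}\qquad y_i=1\otimes[V_i].$$
Then $K_m(\cC_\bullet)=\Psi(S_\bullet)$ as simplicial groups. To check this for
a simplicial operator, restrict it to semisimple objects, filter its values by
their socles, and apply the additivity theorem. The associated graded functor
has the prescribed effect on $K_0$ over $k_s$.

Panin's theorem \cite[Theorem 4.2 and \S 12]{Pa}, which rests on \cite{St},
says the following. There is a finite Galois stable set $\Theta$ of homogeneous
elements of $R(P)$ which is a basis over $R(G)$, and for which the composition
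\begin{equation} \label{panin_eq}
\Psi(\Theta)\longrightarrow\Psi(\Lambda_P^+)=K_m(\cC(\emptyset))
\stackrel{\res}{\longrightarrow}K_m(X)
\end{equation}
is an isomorphism. In terms of this basis,
$$R(G)[S_\bullet]\cong\bbZ[\Theta]\otimes\bigotimes_{i\in\Delta}M_\bullet.$$
The tensor product is taken in each simplicial degree, $\Gal$ permutes its
factors, and $M_\bullet$ is the simplicial replacement of
$$x,y:\bbZ[x,y]\rightrightarrows\bbZ[x,y].$$
Give degree one to $x$, $y$ and the generator of the source. Then $M_\bullet$
is a simplicial free graded $\bbZ[y]$-module resolving $\bbZ[x,y]/(x-y)$. By
the Dold--Kan correspondence, the inclusion $\bbZ[y]\to M_\bullet$ is a
simplicial homotopy equivalence of graded $\bbZ[y]$-modules. Using the same
inverse and the same homotopy in each factor, we find that
$\Theta\to S_\bullet$ is a simplicial homotopy equivalence in $\cP$.

Apply $\Psi$ and use \eqref{panin_eq}. The augmented simplicial group
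$K_m(\cC_\bullet)\to K_m(X)$ is acyclic for every $m$, which proves the
proposition.
\end{proof}

\subsection{The resolution modulo two}

\begin{prop} \label{two_prop}
We have $C(k)/2=0$.
\end{prop}
\begin{proof}
By continuity we may assume that $k$ is finitely generated, hence of finite
virtual $2$-cohomological dimension. Consider the square
$$\xymatrix@R=3ex{
|\bbL(\cC_\bullet^\fin)| \ar[r] \ar[d] & \bbL(X,\cL) \ar[d] \\
|K(\cC_\bullet^\fin)^{tC_2}| \ar[r] & K(X)^{tC_2}.}$$
By \eqref{skel_eq} the realizations are finite colimits, so they commute with
the Tate construction. The lower map is thus an equivalence, by Propositions
\ref{fin_prop} and \ref{K_prop}. The left map is an equivalence modulo $2$ by
\eqref{skel_eq} and Corollary \ref{hlt_coro}. So is the right map, by
\eqref{hlt_eq}. We conclude by Proposition \ref{fin_prop}.
\end{proof}

\section{Signatures and odd primes}

\subsection{A K\"unneth theorem for groups with two components}
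\label{kunneth_sec}

Let $H$ be a compact Lie group with a character $\sgn:H\to\{\pm1\}$. Let
$\KU_H^-$ be the factor of the equivariant ring spectrum $\KU_H[1/2]$ cut out
by the idempotent $(1-\sgn)/2$. For a finite $H$-complex $M$, we write
$\KU_H^-\langle M\rangle$ for the dualizable module of maps from $M_+$ to
$\KU_H^-$, and $K_H^-(M)$ for its spectrum of $H$-fixed points. Cells induced
from subgroups of $\ker(\sgn)$ do not contribute to these spectra.

The coefficient ring is $R^-(H)=R(H)[1/2]/(1+\sgn)$, in each even degree. When
$\sgn$ is nontrivial, it has a basis indexed by the irreducible representations
of $\ker(\sgn)$ which extend to $H$. The two extensions give opposite elements.

Call $H$ \emph{unipotent} if every $\KU_H^-$-module whose $H$-fixed points
vanish is zero. The next proposition extends to two components the K\"unneth
theorem for simply connected groups, due to Hodgkin, Snaith and McLeod. We
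follow the treatment of the connected case in \cite[\S 8]{MNN}.

\begin{prop} \label{unip_prop}
Let $\Gamma$ be a compact Lie group whose identity component $G_c$ is simply
connected and of index two. Let $\sgn$ be the character with kernel $G_c$. Then
$\Gamma$ is unipotent.
\end{prop}
\begin{proof}
We use the notation of Section \ref{setting_sec} for the root datum of $G_c$,
relative to a maximal torus $T_c$. Choose $\vartheta\in\Gamma\setminus G_c$
preserving a pinning. Its square is central in $G_c$. Put
$N=T_c\cup T_c\vartheta$. We treat successively an abelian subgroup of $N$, the
group $N$ and the group $\Gamma$.

\emph{Step 1. An abelian group $S$ in which $\ker(\sgn)$ is a torus of index
two is unipotent.} Let $S'\subset S$ be a closed subgroup. If $\sgn$ is trivial
on $S'$, then $\KU_S^-\langle S/S'\rangle=0$. Otherwise $S/S'$ is connected, so
it is a product of unit circles in characters of $S$. By Bott periodicity,
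$\KU_S^-\langle S/S'\rangle$ is then built from the unit by finitely many
cones. In both cases, a module with zero $S$-fixed points has zero $S'$-fixed
points.

\emph{Step 2. The group $N$ is unipotent.} Each orbit $\{i,\vartheta i\}$ with
two elements gives a representation ${\rm Ind}_{T_c}^N\omega_i$ of dimension
two. Let $M$ be the product of the corresponding projective lines, and $M_0$
the product of their equators. As $\vartheta$ exchanges the hemispheres, the
restriction $\KU_N^-\langle M\rangle\to\KU_N^-\langle M_0\rangle$ is an
equivalence. By the projective bundle theorem, these modules are free of
positive rank.

The torus $T_c$ acts transitively on $M_0$. Its stabilizer $T_c^\vartheta$ is
connected, because $\vartheta$ permutes a basis of $\Lambda$. So $M_0=N/S$,
with $S$ as in Step 1. Let $\mathcal M$ be a module with zero $N$-fixed points.
By freeness, its $S$-fixed points vanish. By Step 1, its restriction to $S$ is
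zero. Thus $\mathcal M\otimes\KU_N^-\langle N/S\rangle=0$, and $\mathcal M=0$.

\emph{Step 3. The module $\KU_\Gamma^-\langle\Gamma/N\rangle$ is free of
positive rank.} By the argument just given, this will finish the proof. We may
assume that $G_c\ne1$.

Recall the root system which occurs in Jantzen's twining character formula
\cite{Jan}. The group $\cW^\vartheta$ and the lattice $\Lambda^\vartheta$ are
the Weyl group and the full weight lattice of a reduced root system $\Xi$. Its
roots are:
\begin{itemize}
\item $a+\vartheta a$, for a root $a\ne\vartheta a$ such that this sum is not a
root;
\item $2(a+\vartheta a)$, when this sum is a root;
\item the invariant roots which are not of the form $a+\vartheta a$.
\end{itemize}
For an invariant element $\beta$ of the root lattice, let $e^\beta$ be the
character of $N$ which extends $\beta$ and takes the value $1$ at $\vartheta$.
Let $\fn$ be the sum of the positive root spaces. In the Laurent polynomial
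ring $R^-(N)$, its Euler class is
\begin{equation} \label{euler_eq}
e(\fn)=\sum_p(-1)^p[{\textstyle\bigwedge^p}\fn]
=\prod_{\beta\in\Xi^+}(1-e^\beta).
\end{equation}
Indeed, an orbit $\{a,\vartheta a\}$ contributes the factor
$1-e^{a+\vartheta a}$. An invariant root $b$ contributes $1+e^b$ if it is of
the form $a+\vartheta a$, and $1-e^b$ otherwise.

Let $(e_v)_{v\in\cW^\vartheta}$ be Steinberg's weights for $\Xi$. He proves in
\cite{St} that, up to a unit,
\begin{equation} \label{steinberg_eq}
\det\big(e^{we_v-e_v}\big)_{w,v\in\cW^\vartheta}
=\prod_{\beta\in\Xi^+}(1-e^\beta)^{|\cW^\vartheta|/2}.
\end{equation}
Extend each $e_v$ to a character $\tilde e_v$ of $N$. The associated line
bundles define a map
$$\bigoplus_{v\in\cW^\vartheta}\KU_\Gamma^-\longrightarrow
\KU_\Gamma^-\langle\Gamma/N\rangle,$$
and we show that its cone vanishes. The group $\Gamma$ acts holomorphically on
the flag manifold $\Gamma/N$. By holomorphic induction \cite{At}, the unit is a
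retract of the target. It is therefore enough to restrict the cone to $N$ and,
by Step 2, to take $N$-fixed points. So we must show that our line bundles form
a basis of $\pi_*K_N^-(\Gamma/N)$.

Filter $\Gamma/N$ by Bruhat cells. The cells which are not stable under
$\vartheta$ do not contribute. The cell of $w\in\cW^\vartheta$ is a complex
representation $\fn_w$ of $N$, and $\fn_w\oplus\fn_{ww_0}=\fn$. Hence
$\pi_1K^-_N(\Gamma/N)=0$, and $\pi_0K_N^-(\Gamma/N)$ is free over $R^-(N)$ on
lifts of the Thom classes. The matrix of the restrictions of this basis to the
fixed points $w\in\cW^\vartheta$ is triangular. Up to a unit, its determinant
is
$$\prod_we(\fn_w)=e(\fn)^{|\cW^\vartheta|/2}.$$
On the other hand, $w$ has a representative commuting with $\vartheta$, so the
fibre at $w$ of the $v$-th line bundle is $\tilde e_v\,e^{we_v-e_v}$. By
\eqref{euler_eq} and \eqref{steinberg_eq}, the restrictions of the line bundles
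have the same determinant, up to a unit. Since $R^-(N)$ is a domain, the line
bundles form a basis.
\end{proof}

Keep this notation. For each orbit $j\in\Delta/\vartheta$, choose a unitary
representation $\tilde V_j$ of $\Gamma$ which extends
$V_j=\bigotimes_{i\in j}V_i$. Let $\Pi=\Gamma\times_{\{\pm1\}}\Gamma$ act on
$G_c$ by left and right translations. It has two representations $\tilde V'_j$
and $\tilde V''_j$, whose pull-backs to $G_c$ are identified by the action of
$g\in G_c$ on $V_j$. Now let $H\to\Pi$ be any homomorphism of compact Lie
groups. Tensoring with these representations defines a diagram of shape
$\bbI^{\Delta/\vartheta}$ with all vertices $K_H^-({\rm pt})$, and a cocone to
$K_H^-(G_c)$.

\begin{coro} (K\"unneth formula) \label{kunneth_coro}
The map
$\hocolim_{\bbI^{\Delta/\vartheta}}K_H^-({\rm pt})\to K_H^-(G_c)$ is an
equivalence.
\end{coro}
\begin{proof}
It is induced by a map of modules
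$\hocolim\KU_H^-\to\KU_H^-\langle G_c\rangle$, which is obtained by base change
from the case $H=\Pi$. Proposition \ref{unip_prop} applies to $\Pi$, so we may
take $H=\Pi$ and pass to fixed points.

The highest weights of the monomials in the $\tilde V_j$ run once through the
invariant dominant weights. By triangularity, $R^-(\Gamma)$ is the polynomial
ring over $\bbZ[1/2]$ on the classes $[\tilde V_j]$. In the same way,
$R^-(\Pi)$ is the polynomial ring on the $[\tilde V'_j]$ and the
$[\tilde V''_j]$. The colimit is the iterated cone of the regular sequence
$[\tilde V'_j]-[\tilde V''_j]$. As $G_c=\Pi/\Gamma$, both sides have
coefficients $R^-(\Gamma)$ and the map is an equivalence.
\end{proof}

\subsection{Equivariant signatures}

In this section $k=\bbR$ and $\Gal=\{1,c\}$. For an $\bbR$-linear category with
duality $\cA$, let $\bbL^h(\cA)$ be the Witt spectrum of its complexification,
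for the duality composed with conjugation. Forms in this category are called
hermitian. There are natural maps
$$x\mapsto x^h:\bbL(\cA)\to\bbL^h(\cA), \qquad
{\rm Re}:\bbL^h(\cA)\to\bbL(\cA),$$
whose composition is multiplication by $\langle1,1\rangle=2$. From now on in
this section, $2$ is inverted in all spectra.

For a real quotient stack $\mathcal Z=[Y/Q]$, put
$\mathcal Z^\tp=[Y(\bbC)/(Q(\bbC)\rtimes\Gal)]$. It has the double cover
$\pi:[Y(\bbC)/Q(\bbC)]\to\mathcal Z^\tp$. A hermitian form on an algebraic
bundle $F$ over $\mathcal Z_\bbC$ pairs the fibres $F_y$ and $F_{cy}$. It
therefore defines a hermitian form, in the usual sense, on the topological
bundle $\pi_*F$.

Suppose given a map $[M/H]\to\mathcal Z^\tp$, where $H$ is a compact Lie group
and $M$ a finite $H$-complex, such that $\pi$ pulls back to the cover defined
by a character $\sgn$ of $H$. We obtain a duality preserving exact functor to
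the split exact category of $H$-bundles on $M$. The connective hermitian
K-theory of the latter is the group completion of its groupoid of forms
\cite[Appendix A]{Sch}. With its natural topology, this groupoid is homotopy
equivalent to that of the pairs $(F^+,F^-)$ of a positive and a negative
bundle. Taking the difference, and using the splitting of $\GW[1/2]$, we get
the \emph{signature}
$$\sig:\tau_{\ge0}\bbL^h(\Vect(\mathcal Z))\longrightarrow K_H^-(M).$$
It is natural and homotopy invariant. This is an equivariant version of the
construction of \cite{KSW}. We use three properties.

\mypar{Tensor products}
Let $\mathcal Z$ be a gerbe over $\bbR$. Then $\mathcal Z^\tp=B\hat H$ for a
Lie group $\hat H$ with finitely many components. Let $H$ be a maximal compact
subgroup, and let $U$ be a bundle on $\mathcal Z_\bbC$ with a hermitian form.
Write this form as $(u,v)\mapsto\langle u,Jv\rangle$ for an invariant positive
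metric. By polar decomposition, the metric can be chosen so that $J$ is an
isometric descent datum along $\pi$. Then $U$ extends to a unitary
representation $\tilde U$ of $H$, and there is a natural isometry
\begin{equation} \label{proj_eq}
\pi_*(U\otimes F)\cong\tilde U\otimes\pi_*F.
\end{equation}

\mypar{Gerbes}
In the same situation, the signature
$\tau_{\ge0}\bbL^h(\Vect(\mathcal Z))\to K_H^-({\rm pt})$ is an isomorphism in
nonnegative degrees. Indeed, the simple bundles on $\mathcal Z_\bbC$ are the
irreducible representations $U$ of $\ker(\sgn)$, and the self-dual ones are
those which extend to $H$. By \eqref{proj_eq}, the signature of such a $U$ is
$(1-\sgn)[\tilde U]=2[\tilde U]$. Lemma \ref{dev_lemm} then reduces the claim
to the signature map from the hermitian Witt spectrum of $\bbC$ to $\KU[1/2]$,
for which it is a theorem of Karoubi \cite{Ka}.

\mypar{Varieties}
Let $Y$ be a smooth real variety, and let $M\subset Y(\bbR)$ be a finite
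complex which is a deformation retract. Take $H=\Gal$, acting trivially on $M$.
Then $K_H^-(M)=\KU(M)[1/2]$, and $\sig$ is twice the signature of the
restriction of a hermitian form to $M$. The signature of ${\rm Re}(z)$ in
$\KO(M)[1/2]$ is thus obtained from $\sig(z)/2$ by forgetting the complex
structure. By Brumfiel's theorem, as extended in \cite{KSW}, the signature
$\pi_n\bbL(Y)\to\KO^{-n}(M)$ is an isomorphism after inverting $2$. Hence
\begin{equation} \label{brumfiel_eq}
\sig(z)=0\quad\Longrightarrow\quad{\rm Re}(z)=0
\qquad\text{for } z\in\pi_n\bbL^h(Y),\ n\ge0.
\end{equation}

\begin{prop} \label{real_prop}
If $k=\bbR$, then $C(k)[1/2]=0$.
\end{prop}
\begin{proof}
By periodicity it is enough to consider homotopy groups of large degree. All
the colimits below are finite, so replacing their terms by connective covers
does not affect these groups.

On the complexification of $\cC_n$, the hermitian duality permutes the summands
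through $c\iota$. Those which are not fixed form a hyperbolic category. The
fixed simplices form the nerve of $\bbI^{\Delta/c\iota}$. Therefore
$$|\bbL^h(\cC_\bullet)|\simeq
\hocolim_{J\in\bbI^{\Delta/c\iota}}\bbL(\cC(J)),$$
where $\cC(J)$ is taken over $\bbC$ with its hermitian duality. The arrows are
the tensor products with $V'_j$ and $V''_j$, for $j\in\Delta/c\iota$.
Multiplying the form on $V_j$ by $\sqrt{-1}$ when $\epsilon_j=-1$, we may
assume that all the forms are hermitian and all the signs are $1$.

Let $\tilde\cY$, $\tilde\cX$ and $\tilde X$ be the $\mu_2$-gerbes of square
roots of $\cL$ over $\cY$, $\cX$ and $X$. Consider the diagram with the same
arrows in which every vertex is $\Vect(\tilde\cY_\bbC)$, with the untwisted
duality, and its cocone to $\Vect(\tilde\cX_\bbC)$. Tensoring with the inverse
of the universal square root identifies our augmented diagram with a direct
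factor of this one. It is the factor whose image in $\Vect(\tilde\cX_\bbC)$ has
trivial weight under $Z$ and nontrivial weight under $\mu_2$.

Choose a compact form $G_c\subset G(\bbC)$ stable under $c$, and put
$\Gamma=G_c\rtimes\Gal$. The dual of a unitary representation is its conjugate,
so the permutation of $\Delta$ denoted by $\vartheta$ in Section
\ref{kunneth_sec} is $c\iota$. The stack $\tilde\cY$ is a gerbe over $\bbR$.
Write $\tilde\cY^\tp=B\hat H$, and let $H\subset\hat H$ be a maximal compact
subgroup. After a conjugation, the map $\tilde\cY\to BG\times BG$ sends $H$ to
$\Pi$. As $\tilde\cX^\tp=[G(\bbC)/\hat H]$, we have a map
$[G_c/H]\to\tilde\cX^\tp$. Use for $\tilde V_j$ the extensions given by polar
decomposition on $BG$. By \eqref{proj_eq}, signatures give a commutative square
$$\xymatrix@R=3ex{
\hocolim\bbL^h(\Vect(\tilde\cY)) \ar[r] \ar[d]_{\sig} &
\bbL^h(\Vect(\tilde\cX)) \ar[d]^{\sig} \\
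\hocolim K_H^-({\rm pt}) \ar[r] & K_H^-(G_c).}$$
The left map is an equivalence because $\tilde\cY$ is a gerbe, and the lower
one by Corollary \ref{kunneth_coro}. The finite normal subgroup
$Z(\bbC)\times\mu_2$ of $H$ acts trivially on $G_c$, and the square respects
the direct factors described above. So the composition
\begin{equation} \label{comp_eq}
|\bbL^h(\cC_\bullet)|\stackrel{\alpha^h}{\longrightarrow}\bbL^h(X,\cL)
\stackrel{\sig}{\longrightarrow}K^-_{H/Z}(G_c)_{\rm odd}
\end{equation}
is an equivalence, where the subscript denotes the part on which $\mu_2$ acts
nontrivially. In particular $\alpha^h$ is injective on homotopy groups, and so
is its retract $\alpha$.

To prove that $\alpha$ is surjective, let $x\in\pi_n\bbL(X,\cL)$. By
\eqref{comp_eq}, there is a $y$ such that $z=x^h-\alpha^h(y)$ has signature
zero. Let $Y$ be the complement of the zero section in $\cL$. The
trivialization of $\cL$ on $Y$ lifts $Y\to X$ to $\tilde X$. For
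$M\subset Y(\bbR)$ as above, we get a map
$$[M/\Gal]\longrightarrow\tilde X^\tp=[G(\bbC)/(\hat H/Z)].$$
It can be deformed into $[G_c/(H/Z)]$: first reduce the structure group to the
maximal compact subgroup, equivariantly for $\Gal$, and then use the
$\Pi$-equivariant retraction of $G(\bbC)$ onto $G_c$. Consequently $z|_Y$ has
signature zero, and ${\rm Re}(z)|_Y=0$ by \eqref{brumfiel_eq}.

Finally, the restriction $\W^*(X,\cL)\to\W^*(Y)$ is injective. By localization,
d\'evissage and homotopy invariance, its kernel is the image of multiplication
by the Euler class of $\cL$. This class is represented by the Koszul complex of
the zero section, $\cO\oplus\cL^{-1}[1]$, which is hyperbolic. We conclude that
$0={\rm Re}(z)=2x-\alpha({\rm Re}\,y)$.
\end{proof}

\subsection{Arbitrary fields}

\begin{prop} \label{odd_prop}
For every $k$, we have $C(k)[1/2]=0$.
\end{prop}
\begin{proof}
Suppose first that $k$ is real closed. The classification of semisimple groups
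and of their torsors is the same over all real closed fields. So $(G,P,E,\cL)$
descends to the field $k_0$ of real algebraic numbers. By Proposition
\ref{real_prop}, it suffices to show that $C(k_0)[1/2]\to C(k')[1/2]$ is an
equivalence for every real closed $k'$.

The groups $\W^*(\cC_n)$ do not change under this extension, by Lemma
\ref{dev_lemm} and the classification of hermitian forms over real closed
fields. For $\W^*(X,\cL)[1/2]$, Mayer--Vietoris reduces us to a smooth variety
$Y$ with the trivial line bundle. The $E_2$-terms of the Zariski descent
spectral sequence are then the cohomology groups of the real spectrum of $Y$
with coefficients in $\bbZ[1/2]$ \cite{Jac}. These groups are invariant under
extensions of real closed fields \cite{De}.

For general $k$, we use the argument of Pfister's local-global principle. The
facts needed about Witt rings are in \cite[Chapters 2 and 3]{Sc}. Tensor
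products with quadratic spaces, and transfers along finite separable
extensions, act on the whole augmented simplicial category. Hence $\pi_*C(k)$
is a $\W(k)$-module, and it has transfers satisfying the projection formula.

Let $x$ be a nonzero element of $\pi_nC(k)[1/2]$. Its annihilator lies in a
maximal ideal of $\W(k)[1/2]$. Such an ideal consists of the elements whose
signature at some ordering $\mathfrak o$ is divisible by some odd prime $p$. By
the first part, $x$ vanishes over the real closure of $\mathfrak o$, hence over
a finite subextension $k'$. Choose a Pfister form $q$ over $k'$ with signature
$2^m$ at the induced ordering, and zero at the finitely many other extensions
of $\mathfrak o$. By Knebusch's trace formula, $\tr(q)$ has signature $2^m$ at
$\mathfrak o$. But $\tr(q)\,x=\tr(q\,x_{k'})=0$, which is a contradiction.
\end{proof}

\section{Reformulations for inner forms} \label{reform_sec}

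In this section $G$ is split. Put $s=|\Delta/\iota|$. For $j\in\Delta/\iota$,
the representation $V_j$ is either a self-dual fundamental representation, or
$V_i\otimes V_i^\vee$ with its trace form.

\subsection{The Koszul complex}

Let $J\subset\Delta$ be stable under $\iota$. Then $\cC(J)$ is a category with
duality over $k$. By Lemma \ref{dev_lemm} and \eqref{dual_eq},
$$\W^*(\cC(J))=\bigoplus_{\mu\in\Omega}\W^*(A_{\mu+\omega_J}), \qquad
\Omega=\{\mu\in\Lambda_P^+ \mid \mu+w_P\mu=\lambda\},$$
where the algebras carry the induced involutions of the first kind. For an
orbit $j\subset J$, let
$$a'_j,a''_j:\W^*(\cC(J))\longrightarrow\W^*(\cC(J\setminus j))$$
be the products with $V'_j$ and $V''_j$. The map $a'_j$ is read off from the
decomposition of $S(\mu)\otimes V_j$ in the Witt group of representations of
$P$. Its coefficients are quadratic forms over $k$ which do not depend on $E$.
The map $a''_j$ preserves $\mu$. It is the product with the hermitian form over
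$A_{\omega_j}$ obtained by twisting $V_j$ by $E$.

\begin{theo} (Koszul spectral sequence) \label{koszul_theo}
For $X$ of inner type,
$$\bbL(X,\cL)\simeq\hocolim_{J\in\bbI^{\Delta/\iota}}\bbL(\cC(J)).$$
There is a spectral sequence, concentrated in $0\le p\le s$ and in even $q$,
$$E^1_{p,q}=\bigoplus_{|J/\iota|=p}\ \bigoplus_{\mu\in\Omega}
\W^{-q}(A_{\mu+\omega_J})\ \Longrightarrow\ \W^{-p-q}(X,\cL),$$
whose $d^1$ is the Koszul differential of the maps $a'_j-a''_j$. One may keep
only the finitely many summands with
$h((\mu-\lambda/2)^++\omega_J)\le h(\rho)$.
\end{theo}

\begin{coro}
If $\Omega$ is empty, then $\W^*(X,\cL)=0$. If $s\le2$, the spectral sequence
degenerates at $E^2$.
\end{coro}

\begin{proof}[Proof of Theorem \ref{koszul_theo}]
The Galois group acts trivially on $N_\bullet$. The simplices not fixed by
$\iota$ contribute hyperbolic categories, and the fixed ones form the nerve of
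$\bbI^{\Delta/\iota}$. So the equivalence follows from Theorem
\ref{main_theo}. A colimit over $\bbI$ is the cone of the difference of the two
arrows. Filtering the iterated cone by $|J/\iota|$ gives the spectral sequence.
The same argument applies to $\cC_\bullet^\fin$.
\end{proof}

\subsection{Varieties of Borel subgroups}

Take $P=B$ and $\cL=\cO$. Then $\Omega=\{0\}$, and the Koszul complex has $2^s$
terms. The map $a'_j$ is the product with the zero weight space of $V_j$.

\begin{exam}
Let $X$ be the variety of complete flags of right ideals in a central simple
algebra $A$ of degree $n$. For $i<n/2$, the orbit $\{i,n-i\}$ contributes
multiplication by $\binom ni-T_i$, where $T_i$ is the trace form of the
exterior power $\lambda^iA$. If $n$ is even, the middle vertex contributes a
map $\W^*(\lambda^{n/2}A)\to\W^*(k)$, given by the canonical involution.

For $n=2$, we recover the long exact sequence relating the Witt groups of a
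conic to those of $k$ and of the quaternion algebra. Over $\bbR$, the map
$\W(\mathbb H)\to\W(\bbR)$ is multiplication by $4$. This accounts for the
group $\bbZ/4$ of the introduction.
\end{exam}

Suppose now that $E$ is induced from a $G$-torsor $\tilde E$. Number the orbits
so that the forms on $V_j$ are symmetric for $j\le t$ and skew for $t<j\le s$.
Put
$$\delta_j=[V_j]-[\tilde E\times^GV_j]\in\W(k), \qquad 1\le j\le t,$$
and let $H_p$ be the $p$-th Koszul homology group of
$(\delta_1,\dots,\delta_t)$ in the ring $\W(k)$.

\begin{coro} (Witt groups of $\tilde E/B$) \label{borel_coro}
There is a decomposition
$$\bbL(\tilde E/B)\simeq\bigoplus_{n=0}^{s-t}
(\Sigma^{3n}\mathbb K)^{\oplus\binom{s-t}{n}},$$
and a spectral sequence converging to $\pi_{p+q}\mathbb K$ in which
$E^2_{p,q}=H_p$ for $q\equiv0\bmod4$, and $E^2_{p,q}=0$ otherwise.

Assume that $t\le4$, as is the case for $G_2$, $F_4$, $E_6$ and $E_7$. Then
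$\pi_p\mathbb K=H_p$ for $p=1,2,3$, and there is an exact sequence
$$0\to H_0\to\pi_0\mathbb K\to H_4\to0.$$
In particular, the kernel of $\W(k)\to\W(\tilde E/B)$ is the ideal
$(\delta_1,\dots,\delta_t)$.
\end{coro}
\begin{proof}
The trivial $B$-torsor and $\tilde E$ define a $k$-point of $\cY$. Restriction
to it maps $\cC(J)$ to the category of vector spaces, with bidual sign
$\epsilon_J$. This functor induces an equivalence on $\bbL$, since the only
self-dual simple object of $\cC(J)$ is a line bundle. The arrows of the diagram
become the tensor products with $V_j$ and with its twist by $\tilde E$.

For $j>t$ these two symplectic spaces are isometric, so the two arrows agree.
The corresponding cone splits, and its second summand is shifted by three: once
for the cone and twice for the sign. Let $\mathbb K$ be the colimit in the
remaining $t$ directions. Its spectral sequence has the stated $E^2$-term,
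because $\W^*(k)$ is concentrated in degrees divisible by $4$. The first
possible differential is $d^5$, which vanishes if $t\le4$.
\end{proof}

\begin{exam}
Let $X$ be the variety of Borel subgroups of the automorphism group of an
octonion algebra with norm form $n$. The representation of dimension $7$ gives
$\delta_1=n$, up to a unit. The class $\delta_2$ vanishes over the function
field of the Pfister form $n$, so it is a multiple of $n$. Therefore
\begin{align*}
\W^0(X)&=\W(k)/(n), & \W^1(X)&=0,\\
\W^2(X)&={\rm Ann}(n), & \W^3(X)&=\W(k)/(n)\oplus{\rm Ann}(n).
\end{align*}
\end{exam}

\begin{thebibliography}{99}

\bibitem{AS} A.~Ananyevskiy and A.~Samokhin, \emph{Semiorthogonal
decompositions for families of twisted flag varieties}, arXiv:2609.05203.

\bibitem{At} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic
operators}, Quart. J. Math. Oxford \textbf{19} (1968).

\bibitem{Ba} P.~Balmer, \emph{Triangular Witt groups. II. From usual to
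derived}, Math. Z. \textbf{236} (2001).

\bibitem{BC} P.~Balmer and B.~Calm\`es, \emph{Witt groups of Grassmann
varieties}, J. Algebraic Geom. \textbf{21} (2012).

\bibitem{BW} P.~Balmer and C.~Walter, \emph{A Gersten--Witt spectral sequence
for regular schemes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem{BKSO} A.~J. Berrick, M.~Karoubi, M.~Schlichting and P.~A.
{\O}stv{\ae}r, \emph{The homotopy fixed point theorem and the
Quillen--Lichtenbaum conjecture in Hermitian K-theory}, Adv. Math.
\textbf{278} (2015).

\bibitem{CDH} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land,
K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for
stable $\infty$-categories II}, arXiv:2009.07224.

\bibitem{CF} B.~Calm\`es and J.~Fasel, \emph{Trivial Witt groups of flag
varieties}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem{CHN} B.~Calm\`es, Y.~Harpaz and D.~Nardin, \emph{A motivic spectrum
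representing Hermitian K-theory}, arXiv:2402.14136.

\bibitem{CH04} B.~Calm\`es and J.~Hornbostel, \emph{Witt motives, transfers and
reductive groups}, preprint, 2004.

\bibitem{CH} B.~Calm\`es and J.~Hornbostel, \emph{Tensor-triangulated
categories and dualities}, arXiv:0806.0569.

\bibitem{CH11} B.~Calm\`es and J.~Hornbostel, \emph{Push-forwards for Witt
groups of schemes}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem{De} H.~Delfs, \emph{Homology of locally semialgebraic spaces}, Lecture
Notes in Math., vol. 1484, Springer, 1991.

\bibitem{GS} A.~Garsia and D.~Stanton, \emph{Group actions on Stanley--Reisner
rings and invariants of permutation groups}, Adv. Math. \textbf{51} (1984).

\bibitem{HZ} T.~Hemmert and M.~Zibrowius, \emph{The Witt rings of many flag
varieties are exterior algebras}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{Ho} L.~Hodgkin, \emph{The equivariant K\"unneth theorem in K-theory},
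in Topics in K-theory, Lecture Notes in Math., vol. 496, Springer, 1975.

\bibitem{HMX} T.~Hudson, A.~Martirosian and H.~Xie, \emph{Witt groups of spinor
varieties}, Proc. London Math. Soc. \textbf{125} (2022).

\bibitem{Jac} J.~Jacobson, \emph{Real cohomology and the powers of the
fundamental ideal in the Witt ring}, Ann. K-Theory \textbf{2} (2017).

\bibitem{Jan} J.~C. Jantzen, \emph{Darstellungen halbeinfacher algebraischer
Gruppen und zugeordnete kontravariante Formen}, Bonner Math. Schriften
\textbf{67} (1973).

\bibitem{Ka} M.~Karoubi, \emph{Th\'eorie de Quillen et homologie du groupe
orthogonal}, Ann. of Math. \textbf{112} (1980).

\bibitem{KSW} M.~Karoubi, M.~Schlichting and C.~Weibel, \emph{The Witt group of
real algebraic varieties}, J. Topol. \textbf{9} (2016).

\bibitem{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent
in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017).

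\bibitem{Me} A.~Merkurjev, \emph{Comparison of the equivariant and the ordinary
K-theory of algebraic varieties}, St. Petersburg Math. J. \textbf{9} (1998).

\bibitem{Pa} I.~Panin, \emph{On the algebraic K-theory of twisted flag
varieties}, K-Theory \textbf{8} (1994).

\bibitem{QSS} H.-G. Quebbemann, W.~Scharlau and M.~Schulte, \emph{Quadratic and
Hermitian forms in additive and abelian categories}, J. Algebra \textbf{59}
(1979).

\bibitem{Sc} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren
Math. Wiss., vol. 270, Springer, 1985.

\bibitem{Sch} M.~Schlichting, \emph{Hermitian K-theory, derived equivalences
and Karoubi's fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017).

\bibitem{St} R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14}
(1975).

\bibitem{Ti} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un
groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. \textbf{247}
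(1971).

\bibitem{Xi} H.~Xie, \emph{Witt groups of smooth projective quadrics}, Adv.
Math. \textbf{346} (2019).

\bibitem{Zi} M.~Zibrowius, \emph{KO-rings of full flag varieties}, Trans. Amer.
Math. Soc. \textbf{367} (2015).

\end{thebibliography}

\end{document}
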